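\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}

\title[Pathologies of $R$-equivalence from two equations]{Pathologies of $R$-equivalence on a unipotent group, from two equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k=k_0(t)$ be a rational function field of characteristic $p>0$. Scavia proved that there is a non-commutative smooth connected unipotent $k$-group $G$ of dimension $2$ with $G(k)=1$ and $G(K)/R=G(K)$ for all separable extensions $K/k$. We give a short elementary proof. It is the same for all $p$, and it uses neither Galois descent nor unirationality.
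\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an algebraic group over a field $k$, and let $K/k$ be a field extension. Manin's $R$-equivalence \cite{Man86} is the equivalence relation on $G(K)$ generated by $f(0)\sim f(1)$, where $f$ runs over the rational maps $\P^1_K\dashrightarrow G_K$ defined at $0$ and $1$. The quotient $G(K)/R$ inherits a group law from $G(K)$. The following question goes back to Voskresenski\u{\i} \cite[p.~199]{Vos77}.

\begin{question}\label{q1}
If $G$ is smooth, connected and affine, must $G(k)/R$ be commutative?
\end{question}

The answer is yes for several families of reductive groups, among them:
\begin{itemize}
\item classical adjoint semisimple groups in characteristic not $2$ \cite{Mer96};
\item special unitary groups \cite{CM98};
\item spinor groups of quadratic forms over infinite perfect fields \cite{CM01}.
\end{itemize}
For reductive groups in characteristic not $2$, a theorem of Gille \cite[Corollaire 0.3]{Gil04} gives a positive answer to a second question.

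\begin{question}\label{q2}
If $G$ is smooth, connected and affine, must $G(k)/R\to G(k(\!(u)\!))/R$ be bijective?
\end{question}

Scavia \cite[Th\'eor\`eme 1.3]{Sca21}, to whom Colliot-Th\'el\`ene had put both questions, answered them in the negative. This note gives a simpler proof of his theorem.

\begin{thm}[Scavia]\label{main}
Let $k_0$ be any field of characteristic $p>0$, and let $k=k_0(t)$ with $t$ an indeterminate. There is a non-commutative smooth connected unipotent $k$-group $G$ of dimension $2$ such that $G(k)$ is trivial and $G(K)/R=G(K)$ for every separable extension $K/k$. Moreover:
\begin{enumerate}
\item $G(F)/R$ is non-commutative for some finite separable extension $F/k$;
\item the map $G(k)/R\to G(k(\!(u)\!))/R$ is not surjective.
\end{enumerate}
\end{thm}

The proof in \cite{Sca21} has two main steps. One is the construction of $G$ as a central extension of two one-dimensional groups without non-zero $k$-points, of a kind first found by Rosenlicht \cite[p.~46]{Ros57}. For odd $p$ the extension is due to Endo \cite[Example 5.10]{KMT74}. For $p=2$ Endo's group is commutative, so another group is built over $\F_4(t)$ and descended to $\F_2(t)$, by a method of Gabber (\cite[Example 2.10]{Con15}, \cite[\S2]{Ros21}). The other step excludes rational curves on $G_K$. It rests on Achet's theorem that unirationality of commutative groups descends along separable extensions \cite[Theorem 2.3]{Ach19}, which is reproved in \cite{Sca21} by Weil restriction, a norm map and spreading out. Rosengarten \cite{Ros23} has since extended that theorem to non-commutative groups.

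\medskip

Here is an outline of our proof, which needs neither of these descent arguments. Fix a power $q\geq 3$ of $p$; for instance, $q=p^2$ works for every $p$. We take for $G$ the closed subscheme of $\A^4_k$ defined by
\begin{equation}\label{eqs}
y^q=x+tx^{q^2},\qquad w^q=z+t(x^{q+1}-z)^q,
\end{equation}
with the multiplication
\begin{equation}\label{law}
(x,y,z,w)(x',y',z',w')=(x+x',\ y+y',\ z+z'+x^qx',\ w+w'+xy').
\end{equation}
A derivation $D$ with $Dt=1$ turns \eqref{eqs} into two differential equations of the form $Df=af^n+b$ with $n\geq3$, and a rational function satisfying such an equation is constant. Applied in $k_0(t)$, this shows that $G(k)$ is trivial. Applied in the function field of $\P^1_K$, it shows that $G(K)/R=G(K)$. For (1) and (2) we write down points, where \cite{Sca21} uses density of rational points over separably closed fields and large fields.

Two ideas are borrowed. The equations \eqref{eqs} are modelled on the examples of Endo and Gabber; see Remark \ref{endo}. Determining $k_0(t)$-points by differentiating and then examining denominators and degrees is an argument of Tits \cite[p.~207]{Tit13}, also used in \cite[Lemme 3.2]{Sca21}. What we add is a presentation of $G$ valid for all $p$, and the observation that Tits's argument, with a different derivation, also excludes rational curves over every separable extension. None of the results cited above is used in the proof.

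\section{Derivations and separable extensions}\label{sec-der}

Let $k$ be a field of characteristic $p$ and let $t\in k\setminus k^p$, so that $k'=k[T]/(T^p-t)$ is a field. If $K/k$ is separable (algebraic or not), then $K\otimes_kk'=K[T]/(T^p-t)$ is reduced, and hence $t\notin K^p$. This is the only consequence of separability that we need. It enters through the following standard fact.

\begin{lemma}\label{der}
If $K$ is a field of characteristic $p$ and $t\in K\setminus K^p$, there is a derivation $D\colon K\to K$ with $Dt=1$.
\end{lemma}

\begin{proof}
By Zorn's lemma, choose a subfield $L\subset K$ maximal among those containing $K^p$ but not $t$. For $c\in K\setminus L$, the extension $L(c)/L$ has degree $p$ and contains $t$, so $L(c)=L(t)$. Thus $K=L(t)\simeq L[T]/(T^p-t^p)$, and $d/dT$ induces the required derivation.
\end{proof}

\begin{lemma}\label{ode}
Let $E$ be a field, $s$ an indeterminate, and $D$ a derivation of $E(s)$ with $D(E)\subset E$ and $Ds\in E$. Suppose that $f\in E(s)$ satisfies
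\[Df=af^n+b,\qquad\text{where } a\in E^\times,\ b\in E,\ n\geq3.\]
Then $f\in E$.
\end{lemma}

\begin{proof}
By the Leibniz rule, $D$ maps $E[s]$ to itself and does not increase degrees. Write $f=P/Q$ with $P,Q\in E[s]$ coprime. Then
\[aP^n=Q^{n-2}(Q\,DP-P\,DQ)-bQ^n.\]
Since $n\geq3$, the polynomial $Q$ divides $P^n$, so it is constant and $f\in E[s]$. If $f$ had degree $d\geq1$, we would get $nd=\deg(Df)\leq d$, which is absurd.
\end{proof}

\section{The example}

From now on $k=k_0(t)$, $q\geq3$ is a power of $p$, and $G\subset\A^4_k$ is defined by \eqref{eqs}.

\begin{prop}\label{example}
The scheme $G$ has the following properties.
\begin{enumerate}
\item[(a)] With the law \eqref{law}, it is a smooth connected unipotent $k$-group of dimension~$2$.
\item[(b)] The group $G(k)$ is trivial.
\item[(c)] If $K/k$ is a field extension with $t\notin K^p$, then $G(K(s))=G(K)$, where $s$ is an indeterminate. Consequently $G(K)/R=G(K)$.
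\end{enumerate}
\end{prop}

\begin{proof}
(a) Formula \eqref{law} is the multiplication of the pairs of matrices
\[
\begin{pmatrix}1&x^q&z\\0&1&x\\0&0&1\end{pmatrix},\qquad
\begin{pmatrix}1&x&w\\0&1&y\\0&0&1\end{pmatrix},
\]
so it makes $\A^4_k$ into a unipotent group $H$, whose identity is the origin. The subscheme $G$ contains the origin and is the zero locus of
\[\alpha=x+tx^{q^2}-y^q,\qquad \beta=z+t\nu^q-w^q,\qquad\text{where }\nu=x^{q+1}-z.\]
Let $g=(x,y,z,w)$ and $g'=(x',y',z',w')$ be points of $H$ over a $k$-algebra $A$. Expanding $(x+x')^{q+1}=(x^q+x'^q)(x+x')$ gives $\nu(gg')=\nu(g)+\nu(g')+xx'^q$. Hence
\begin{align*}
\alpha(gg')-\alpha(g)-\alpha(g')&=0,\\
\beta(gg')-\beta(g)-\beta(g')&=x^qx'+t(xx'^q)^q-(xy')^q=x^q\alpha(g').
\end{align*}
So if $g\in G(A)$, then $gg'\in G(A)$ if and only if $g'\in G(A)$. This gives stability under products and, on taking $g'=g^{-1}$, under inverses. Thus $G$ is a closed subgroup of $H$, and in particular it is unipotent.

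Let $\tau\in\bar k$ satisfy $\tau^q=t$. Replace the coordinates $y,w$ on $\A^4_{\bar k}$ by $Y=y-\tau x^q$ and $W=w-\tau\nu$. The equations \eqref{eqs} become $x=Y^q$ and $z=W^q$. Therefore $G_{\bar k}\simeq\A^2_{\bar k}$ as a scheme, and $G$ is smooth and connected of dimension $2$.

\smallskip
For (b) and (c), let $(x,y,z,w)$ be a point of $G$ over a field that carries a derivation $D$ with $Dt=1$. Since $D$ kills $q$-th powers, \eqref{eqs} yields
\begin{equation}\label{diff}
Dx=-x^{q^2},\qquad Dz=z^q-x^{q^2+q}.
\end{equation}

(b) For a point over $k$, take $D=d/dt$ and use Lemma \ref{ode} with $E=k_0$ and $s=t$. The first equation of \eqref{diff} gives $x\in k_0$, so $x^{q^2}=-Dx=0$. The second then gives $z\in k_0$, so $z^q=Dz=0$. Thus $x=z=0$, and $y=w=0$ by \eqref{eqs}.

(c) For a point over $K(s)$, take the derivation $D$ of $K$ given by Lemma \ref{der}, extend it to $K(s)$ by $Ds=0$, and use Lemma \ref{ode} with $E=K$. The first equation of \eqref{diff} gives $x\in K$, and the second then gives $z\in K$. By \eqref{eqs} the rational functions $y$ and $w$ have constant $q$-th powers, so they too lie in $K$. Thus every rational map $\P^1_K\dashrightarrow G_K$ is constant, and each $R$-equivalence class is a single point.
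\end{proof}

\begin{rmk}\label{endo}
We explain the link with the earlier examples; it is not needed for the proof. The projection to $(x,y)$ makes $G$ a central extension of $G_2=\{y^q=x+tx^{q^2}\}$ by $G_1=\{w^q=z-tz^q\}$, with commutator map
\[h\colon G_2\times G_2\to G_1,\qquad h((x,y),(x',y'))=(x^qx'-xx'^q,\ xy'-x'y).\]
The groups $G_1,G_2$ and the map $h$ are those of Endo, as presented in \cite[\S3]{Sca21}. Endo uses $h$ as a cocycle, so his commutator is $2h$, which vanishes for $p=2$. The law \eqref{law} uses only the terms $(x^qx',xy')$ of $h$, the familiar cocycles of the fake Heisenberg group and of the Heisenberg group. This pair does not take values in $G_1$, and the term $x^{q+1}$ in \eqref{eqs} makes up for that. The same monomial occurs in the descent data of Gabber and Scavia, and we do not claim that the isomorphism class of $G$ is new.
\end{rmk}

\section{Proof of Theorem \ref{main}}

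By Proposition \ref{example}, the group $G$ is smooth, connected and unipotent of dimension $2$, and $G(k)$ is trivial. Since $t\notin k^p$, every separable extension $K/k$ satisfies $t\notin K^p$, as noted in Section \ref{sec-der}. Hence $G(K)/R=G(K)$ by Proposition \ref{example}(c).

The polynomial $X+tX^{q^2}$ has derivative $1$, so it has $q^2$ distinct roots in a separable closure $k_{\mathrm{sep}}$. Choose a root $x\neq0$. The polynomial $x^qX-xX^q$ has at most $q$ roots, so there is a root $x'$ of $X+tX^{q^2}$ with $x^qx'\neq xx'^q$. The polynomial $Z+t(x^{q+1}-Z)^q$ also has derivative $1$, so it has a root $z\in k_{\mathrm{sep}}$. Choose $z'$ in the same way for $x'$. Then
\[g=(x,0,z,0),\qquad g'=(x',0,z',0)\]
are points of $G$ over the finite separable extension $F=k(x,x',z,z')$. The third coordinates of $gg'$ and $g'g$ differ by $x^qx'-xx'^q\neq0$. So $G(F)/R=G(F)$ is non-commutative, and so is $G$. This gives (1).

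The coefficients of a $p$-th power in $k(\!(u)\!)$ lie in $k^p$, so $t\notin k(\!(u)\!)^p$. By Proposition \ref{example}(c), the map in (2) is therefore the inclusion $G(k)\subset G(k(\!(u)\!))$. The series
\[\sigma=\sum_{i\geq0}t^{(q^i-1)/(q-1)}u^{q^{i+1}}=u^q+tu^{q^2}+t^{1+q}u^{q^3}+\cdots\]
satisfies $\sigma-t\sigma^q=u^q$. Hence $(0,0,\sigma,u)$ lies in $G(k(\!(u)\!))$ but not in $G(k)$. This gives (2). \qed

\begin{rmk}
The hypothesis $k=k_0(t)$ was needed only for the triviality of $G(k)$. Over any imperfect field $k$, and for any $t\in k\setminus k^p$, the same proof shows that the group defined by \eqref{eqs} and \eqref{law} has all the other properties stated in Theorem \ref{main}.
\end{rmk}

\end{document}
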